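# Critical scaling at the onset of stochasticity induced catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** How does a heavy tail come into being? The stochastic map that describes bacterial cell size passes from a bounded steady state to a power law tail when its slope crosses a threshold. Existing results describe the tail at a fixed slope and do not apply when the slope approaches the threshold. We derive one formula for the tail, with relative error tending to zero, that holds on both sides of the transition as the distance ε from it vanishes and the size of the excursion diverges. The formula gives the failure rate and shows that the amplitude of the power law has an essential singularity. It also locates the signatures of catastrophe. The ordering of the conditional exceedance distributions reverses at size 1/[ε ln(1/ε)]. On the same scale, the change from conspiracy to catastrophe among N individuals becomes a phase transition, governed by the free energy of the N-state Curie–Weiss–Potts model. It is continuous for N = 2 and first order for N ≥ 3. The usual catastrophe measure responds only at much larger sizes, where we obtain its scaling function.

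---

A regulated system may lose its protection against large excursions long before it displays one. To judge the risk, we need to know at which size the new behavior appears, how rare that size is, and how both depend on the distance from the transition.

Biswas, Wright, Joshi and Iyer-Biswas [1] studied the onset of such behavior in the map

$$a_{n+1}=s_n(\alpha a_n+\beta),\qquad \alpha,\beta>0. \tag{1}$$

Here $a_n$ is the newborn cell size in generation $n$. The $s_n$ are independent, with a density $\Pi$ of unit mean whose support ends at $s_{\max}$ [2]. Put $\alpha_p=\langle s^p\rangle^{-1/p}$. The steady state is bounded for $\alpha<\alpha_\infty=1/s_{\max}$. Above $\alpha_\infty$ it has a Pareto tail whose exponent $k^*$ solves $\alpha_{k^*}=\alpha$. Using simulations, Ref. [1] exhibited three signatures of this transition: a rising failure rate, a reversed ordering of the exceedance distributions, and extremes dominated by one outlier. It also reported that measured values of $\alpha$ lie close to $\alpha_\infty$.

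The available mathematics holds $\alpha$ fixed. Above the transition, the Kesten–Goldie theorem [3,4] gives a tail asymptotic to a positive constant times $x^{-k^*}$, and exit times are treated in [5,6]. At the transition, logarithmic tail asymptotics are known in considerable generality [7–9]. Sharp asymptotics are classical for the Dickman family [10], and Dickman-like laws are studied in [11]. These results cannot simply be joined, because $k^*$ diverges at $\alpha_\infty$.

Here we solve the joint limit. Our main result is Eq. (5), and its consequences for the three signatures are Eqs. (21), (23), (26) and (27). The method is a WKB approximation, which we justify by upper and lower barriers. Tail formulas built from a position-dependent exponent appear in work on asymptotically homogeneous Markov chains [12], where that exponent has a fixed finite limit. Dimitriou [13] recently obtained such a formula, and a parameter crossover, for a different recursion of Lindley type. In our problem the exponent is unbounded, and the first WKB correction to the logarithm of the tail diverges and must be kept.

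*Notation:* Our only further assumption is that $\Pi$, a density on $(0,s_{\max})$, satisfies

$$\Pi(s)\sim \text{const}\times(s_{\max}-s)^{r-1}\quad (s\uparrow s_{\max}),\qquad r>0. \tag{2}$$

The two examples in [1] have $r=5$ and $r=4$. Define

$$\epsilon=\ln(\alpha/\alpha_\infty),\qquad \zeta=\ln(s_{\max}/s)>0,\qquad M=\alpha s=e^{\epsilon-\zeta}.$$

The state $X_n=\alpha a_n/\beta$ obeys $X_{n+1}=M_n(1+X_n)$. Its steady state is $X=M_1+M_1M_2+\cdots$, with mean $\alpha/(1-\alpha)$ and tail $\bar F(x)=P(X>x)$.

By the **critical limit** we mean

$$\epsilon\to0,\qquad x\to\infty,\qquad 1+\epsilon x\ge\eta, \tag{3}$$

with $\eta\in(0,1)$ fixed and arbitrary. For $\epsilon\ge0$ the last condition is no restriction. For $\epsilon<0$ it keeps $x$ a fixed fraction below the end of the support, which lies near $1/|\epsilon|$.

Constants $c,C>0$ may change from line to line but never depend on $\epsilon$ or $x$. For $\epsilon>0$ we write $L=\ln(1/\epsilon)$.

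## Results

### Part I: One tail formula across the transition.

Define

$$H(p)=-\ln\langle e^{-p\zeta}\rangle=p\ln(\alpha_p/\alpha_\infty),\qquad I(p)=H(p)-pH'(p).$$

Let the local exponent $k=k(x)$ solve

$$\alpha_k=\alpha\,(1+1/x). \tag{4}$$

The right side is the mean growth factor $(\alpha a+\beta)/a$ at the current size.

**Our main result is that there is a constant $K\in(0,\infty)$, depending only on $\Pi$, such that in the critical limit**

$$\bar F(x)\sim K e^{-\Psi(x)},\qquad \Psi=k\ln(1+x)+\tfrac12\ln I(k)+\int_1^{k}\left[\ln\Big(1-\frac{\alpha}{\alpha_p}\Big)+\frac{I(p)}{2p}\right]dp. \tag{5}$$

The sign of $\epsilon$ and the relative speed of the two limits are arbitrary, subject to Eq. (3). We prove this in five steps.

***The tilted noise.*** By Eq. (2), $\zeta$ has a density asymptotic to $c'z^{r-1}$ at zero. Hence $\langle\zeta^je^{-p\zeta}\rangle\sim c'\,\Gamma(r+j)p^{-r-j}$ as $p\to\infty$.

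Let $\langle\cdot\rangle_p$ be the average with weight $e^{H(p)-p\zeta}$. Under this weight, the moments of $p\zeta$ converge to those of the Gamma$(r)$ law. Its density converges too, uniformly on $[1,2]$. Since $H'$, $-H''$ and $H'''$ are the first three tilted cumulants of $\zeta$,

$$H=r\ln p+c_0+o(1),\qquad I=H+O(1),\qquad pI'\to r,\qquad p^2I''=O(1). \tag{6}$$

Strict concavity of $H$ gives $I>0$ and $I'>0$. Also $(H/p)'=-I/p^2$, so for small $d>0$ the equation $H(\kappa)=d\kappa$ has a unique positive root $\kappa(d)$. Substitution in Eq. (6) gives

$$d\,\kappa(d)=r\ln(1/d)+r\ln\ln(1/d)+c_1+o(1)\qquad(d\downarrow0). \tag{7}$$

In particular, $k^*=\kappa(\epsilon)\sim rL/\epsilon$.

***A dual random walk.*** Put

$$y=1+x=e^u,\qquad Q(u)=\bar F(e^u-1),\qquad D(u)=\epsilon-\ln(1-e^{-u}).$$

Equation (4) says that $k=\kappa(D)$. Stationarity gives

$$Q(u)=\langle Q(u+\zeta-D(u))\rangle\qquad(u>0). \tag{8}$$

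Thus $Q$ is harmonic for the walk $u_{j+1}=u_j+\zeta_j-D(u_j)$. This is the Siegmund dual, also used for perpetuities in [14].

For $\epsilon<0$ the drift $D$ eventually changes sign, so we modify it outside the range (3). Choose a smooth, concave, nondecreasing function $\chi$ that equals $w$ for $w\le1-\eta/2$ and equals a constant less than one for $w\ge1$. Set

$$\tilde D(u)=-e^{-u}\chi(|\epsilon|e^u)-\ln(1-e^{-u}),\qquad |\epsilon|e^{u_+}=1-\eta/2.$$

For $\epsilon\ge0$ set $\tilde D=D$ and $u_+=\infty$. In both cases $\tilde D\ge D$, with equality for $u\le u_+$.

Dots will denote derivatives in $u$. For large $u$ and small $|\epsilon|$, the function $\tilde D$ is small and decreasing, and

$$\tilde D\ge c/y,\qquad |\dot{\tilde D}|+|\ddot{\tilde D}|\le C/y. \tag{9}$$

Extend $k$ to all large $u$ by $k=\kappa(\tilde D)$. Differentiating $H(k)/k=\tilde D$ gives $\dot k=|\dot{\tilde D}|k^2/I$. Define

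$$b=\frac12\Big(\frac Ik+\frac{I'}{I}\Big)\dot k=\frac12|\dot{\tilde D}|\,k\Big(1+\frac{kI'}{I^2}\Big). \tag{10}$$

Since $1-\alpha/\alpha_k=1/y$ for $u\le u_+$, differentiating Eq. (5) gives $\dot\Psi=k+b$ there. Let $\psi$ be the extension of $\Psi$ that satisfies $\dot\psi=k+b$ for all large $u$.

We have $\dot k\ge0$, $b\ge0$ and $k\tilde D=H(k)\le Cu$. Equations (6) and (9) then give

$$\dot k+|\ddot k|\le\frac{Ck}{y\tilde D}\le Ck,\qquad b+|\dot b|\le\frac{Ck}{y}. \tag{11}$$

Shifting $u$ by $t$ changes the right sides of these bounds by at most a factor $e^{C|t|}$.

***Upper and lower barriers.*** Let $W_\pm=\exp(-\psi\mp y^{-1/2})$ and $\Delta=\zeta-\tilde D(u)$. Both $W_\pm$ decrease to zero. We claim that there is a $u_*$ such that, for all small $|\epsilon|$ and all $u\ge u_*$,

$$\langle W_+(u+\Delta)\rangle\le W_+(u),\qquad \langle W_-(u+\Delta)\rangle\ge W_-(u). \tag{12}$$

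The tilt at $k=k(u)$ has weight $e^{-k\Delta}$. Its moments are

$$\langle\Delta\rangle_k=-\frac Ik,\qquad \langle\Delta^2\rangle_k=\frac{I^2}{k^2}+\frac{I'}{k},\qquad \langle|\Delta|^je^{C|\Delta|}\rangle_k=O(\tilde D^j).$$

The last estimate uses $|\Delta|\le\tilde D+\zeta$ and $1/k\le\tilde D$, and it holds once $k\geq 2C$.

Put $\xi=\psi(u+\Delta)-\psi(u)-k\Delta$. Taylor's theorem and Eq. (11) give

$$\xi=b\Delta+\tfrac12\dot k\Delta^2+O\!\left(\frac ky\Big(\Delta^2+\frac{|\Delta|^3}{\tilde D}\Big)e^{C|\Delta|}\right).$$

By Eq. (10), the tilted averages of the first two terms cancel exactly. Therefore

$$\langle\xi\rangle_k=O(u\tilde D/y),\qquad \langle\xi^2\rangle_k=O(u^2/y^2)=O(u^2\tilde D/y).$$

Now write

$$\frac{\langle W_\pm(u+\Delta)\rangle}{W_\pm(u)}=\langle e^{-\xi_\pm}\rangle_k,\qquad \xi_\pm=\xi\pm y^{-1/2}(e^{-\Delta/2}-1).$$

We have $\langle e^{-\Delta/2}-1\rangle_k\ge I/(2k)\ge\tilde D/3$. For large $u$ it follows that

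$$\pm\langle\xi_\pm\rangle_k\ge\frac{\tilde D}{4\sqrt y},\qquad \langle\xi_\pm^2\rangle_k=O(u^2\tilde D/y).$$

Moreover $\xi_\pm\ge-1$. Indeed, $\xi\ge0$ when $\Delta\ge0$, and $\xi=O(u/y)$ when $-\tilde D\le\Delta<0$. The inequalities $1-z\le e^{-z}\le1-z+z^2$, valid for $z\ge-1$, now prove Eq. (12).

Because $D\le\tilde D$ and $W_+$ decreases, $W_+$ is superharmonic for the original dual walk on $[u_*,\infty)$. The function $W_-$ is subharmonic for that walk on $[u_*,u_+]$.

Fix $v\in[u_*,u_+)$. Start the walk at $u\ge v$ and let $\nu$ be its first time below $v$. Since $u-D(u)$ increases, the walk lands in $B_v=[v-D(v),v]$. If it never lands, it tends to infinity, because its increments are at least $\zeta-D(v)$, which has positive mean. Optional stopping gives

$$Q(u)=\langle Q(u_\nu);\nu<\infty\rangle$$

and

$$W_-(u)-W_-(u_+)\le\langle W_-(u_\nu);\nu<\infty\rangle,\qquad \langle W_+(u_\nu);\nu<\infty\rangle\le W_+(u).$$

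For the inequality involving $W_-$, take $u\le u_+$ and stop also on passing $u_+$, with $W_-(\infty)=0$.

Set $R=Qe^{\psi}$ and $\delta_v=2e^{-v/2}$. We have obtained

$$e^{-\delta_v}\left[1-\frac{W_-(u_+)}{W_-(u)}\right]\inf_{B_v}R\ \le\ R(u)\ \le\ e^{\delta_v}\sup_{B_v}R. \tag{13}$$

The upper bound holds for every $u\ge v$. In the critical limit the bracket tends to one, since $u_+-u\ge c$ and $k(u)\to\infty$.

***Loss of memory at the transition.*** Take $\epsilon=0$. Then $Q>0$ everywhere, so Eq. (13) bounds $R$ above and away from zero for large $u$. We show that the oscillation of $R$ on $B_v$ tends to zero.

Freeze $y=e^v$, $D=D(v)\sim1/y$ and $k=k(v)$, so that $kD\sim rv$. Run the dual walk from $u\in B_v$ for $n=\lceil v^3\rceil$ steps. With $T=\sum_{j<n}(\zeta_j-D)$,

$$u_n=u+T+\sum_{j<n}[D-D(u_j)].$$

Throughout these steps the walk stays above $v-2(n+1)D$. If $T\le0$, it also stays below $v+nD$. By Eq. (9), with $\delta=Cn^2/y^2$,

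$$u_n\ge u+T-\delta\ \ \text{always},\qquad u_n\le u+T+\delta\ \ \text{if }T\le0.$$

Tilt all $n$ noises by the frozen $k$, so that $Q(u)=\langle e^{kT}Q(u_n)\rangle_k$. By Markov's inequality, the tilted probability of $T>0$ is at most $\langle\zeta\rangle_k/D=O(1/v)$.

For $T\le0$, Eq. (11) gives

$$\psi(u+T\pm\delta)-\psi(u)-kT=O(kn^2D^2+k\delta)=o(1).$$

For $T>0$ the same expression is at least $-o(1)$, since $\dot\psi\ge k$ above $v$. As $Q$ decreases and $R$ is bounded, we find, uniformly on $B_v$,

$$\langle R(u+T+\delta)\rangle_k-o(1)\le R(u)\le\langle R(u+T-\delta)\rangle_k+o(1). \tag{14}$$

We now use a standard coupling device [15]. The tilted density of $k\zeta$ is at least a constant $c$ on $[1,2]$. Hence $kT$ is the sum of a Binomial$(n,c)$ number of independent uniform variables and a remainder, and the two are independent given that number.

A sum of $j$ such uniforms has a unimodal density of height $O(j^{-1/2})$. Shifting it by $t$ therefore changes its law by $O(|t|j^{-1/2})$ in total variation. To compare two points of $B_v$ in Eq. (14), we need a shift of $kT$ by at most $k(D+2\delta)=O(v)$, and this is $o(\sqrt n)$.

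Thus $\sup_{B_v}R-\inf_{B_v}R\to0$. By Eq. (13), $R(u)$ converges to some $K\in(0,\infty)$.

***Passage through the transition.*** Restore the dependence on $\epsilon$. The series for $X$ converges in mean to its critical value as $\epsilon\to0$. The critical law is continuous, so the tails converge uniformly. The function $\Psi$ converges uniformly on compact sets.

Choose $v$ so large that $\delta_v$ is small and the critical $R$ is close to $K$ on $[v-1,v]$. For small $|\epsilon|$, $R$ remains close to $K$ on this fixed interval. Equation (13) extends the estimate to all larger thresholds in the range (3). This proves Eq. (5).

The argument also gives, for a fixed large $v$ and all small $|\epsilon|$,

$$Q(u)\le2Ke^{-\psi(u)}\qquad\text{for all }u\ge v. \tag{15}$$

### Part II: Scaling laws for the signatures of catastrophe.

***The crossover and the amplitude of the power law.*** Let $h(x)=k/(1+x)$. Equation (11) and the definition of $k$ give

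$$\frac{d\Psi}{dx}=h\,[1+O(1/x)],\qquad h=\frac{D\kappa(D)}{1+\epsilon x+O(|\epsilon|+1/x)}\sim\frac{r\ln\min(x,1/|\epsilon|)}{1+\epsilon x}. \tag{16}$$

Integration yields, throughout the critical limit,

$$\ln\bar F(x)\sim-r\,\ln\!\big[\min(x,1/|\epsilon|)\big]\,\frac{\ln(1+\epsilon x)}{\epsilon}, \tag{17}$$

where the fraction means $x$ at $\epsilon=0$. To justify the integration, put $x'=\min(x,1/|\epsilon|)$. Thresholds below $x'/\ln x'$ contribute $O(x')$, which is negligible. Above that point, the logarithm in Eq. (16) is asymptotic to $\ln x'$.

For $\epsilon>0$, let $G(\alpha)=\lim_{x\to\infty}x^{k^*}\bar F(x)$ be the Kesten–Goldie amplitude. At fixed $\epsilon$ we have $k^*-k(x)=O(1/x)$. Letting $x\to\infty$ first in Eq. (5), and then $\epsilon\downarrow0$, gives

$$G(\alpha)\sim\frac{K}{\sqrt{I(k^*)}}\exp\left\{-\int_1^{k^*}\left[\ln\Big(1-\frac\alpha{\alpha_p}\Big)+\frac{I(p)}{2p}\right]dp\right\}. \tag{18}$$

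To estimate the integral, note that

$$c\,\epsilon\,(1-p/k^*)\ \le\ \ln\frac{\alpha_p}{\alpha}=\int_p^{k^*}\frac{I(t)}{t^2}\,dt\ \le\ \frac{\epsilon k^*}{p}.$$

The lower bound keeps only $t\ge k^*/2$, where $I(t)\sim\epsilon k^*$. The upper bound uses $H(p)\le H(k^*)$. Since $1-\alpha/\alpha_p$ is comparable to $\ln(\alpha_p/\alpha)$, the amplitude has an essential singularity:

$$\ln G(\alpha)=k^*[L+O(1)]\sim\frac r\epsilon\ln^2\frac1\epsilon. \tag{19}$$

We can also say when the pure power law becomes accurate. By Eq. (5),

$$\ln[y^{k^*}\bar F/G]=\int_u^\infty(k-k^*+b)\,du'+o(1).$$

When $\epsilon x\to\infty$ we have $\dot k\sim k^*/(\epsilon y)$ and $b=O(k^*/y)$. In that limit,

$$\ln\frac{\bar F(x)}{G(\alpha)x^{-k^*}}=-[1+o(1)]\frac{k^*}{\epsilon x}+o(1). \tag{20}$$

The Kesten–Goldie form thus has small relative error only for $x\gg L/\epsilon^2$.

***The failure rate.*** Start from any fixed state, and let $\tau$ be the first generation $n\ge1$ with $X_n>A$. This is the failure time of [1] for a wide allowed window. The lower edge of that window cannot be reached once its parameter $\theta$ exceeds $1/(1-\alpha)$, because $a_n\ge\beta s_{\min}$.

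Let $\lambda_+$ and $\lambda_-$ be the upper and lower limits of $-n^{-1}\ln P(\tau>n)$ as $n\to\infty$. In the critical limit for $A$,

$$\lambda_\pm\sim\bar F(A)\sim Ke^{-\Psi(A)}. \tag{21}$$

For the upper bound, write $q=\bar F(A)$. Each event $X_j\le A$ is decreasing in the independent noises, and it has positive probability for large $A$. Harris's inequality [16] says that such events are positively correlated, so

$$P(\tau>n)\ge\prod_{j\le n}P(X_j\le A).$$

The factors tend to $1-q$. Hence $\lambda_+\le-\ln(1-q)$.

For the lower bound, let $X_j^0$ start at zero, with failure time $\tau^0$. Monotonicity and the Markov property give $P(\tau>jn)\le P(\tau^0>n)^j$. It therefore suffices to show that

$$P(\tau^0\le n)\ge[1-o(1)]\,nq\qquad\text{for }n=\lceil\ln^2(1/q)\rceil.$$

A stationary trajectory with the same noises is $X_j=X_j^0+V_jX_0$, where $V_j=M_0\cdots M_{j-1}$ has mean $\alpha^j$. Markov's inequality gives

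$$P(X_j^0>A)\ge\bar F(A+1/A)-CA\alpha^j.$$

Here $\bar F(A+1/A)\sim q$ by Eqs. (5) and (16), and $A\le C/q$. Thus every $j\ge C\ln(1/q)$ contributes at least $[1-o(1)]q$.

Since $X_j^0\le X_j$, Bonferroni's inequality completes the proof once we show that, in the steady state,

$$\sum_{j=1}^nP(X_j>A\mid X_0>A)\to0.$$

Fix $0<\rho<1/2$. The variable $X_j^0$ is independent of $X_0$ and stochastically smaller than $X$. So the $j$th term is at most

$$P\big(V_jX_0>(1-\rho)A\mid X_0>A\big)+\bar F(\rho A).$$

By Eq. (17), $n\bar F(\rho A)\le nq^{c}\to0$, with $c$ depending on $\rho$.

By Eq. (15), $P[1+X>t(1+A)]\le Cq\,t^{-k(A)}$ for $t\ge1$. Hence $X_0/A\to1$ in mean, given $X_0>A$. The first probability above is therefore at most $C\alpha^j$. For each fixed $j$, its upper limit is at most $P[\zeta\le-\ln(1-\rho)]$. Summing over $j$ and letting $\rho\downarrow0$ proves Eq. (21).

***Reversal of the conditional exceedance.*** From now on $\epsilon\downarrow0$. Define

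$$x_*=\frac1{\epsilon L},\qquad \ell=rL+c_1.$$

At $x=wx_*$, Eq. (7) gives $D\kappa(D)=\ell+r\ln w+o(1)$. The denominator in Eq. (16) is $1+w/L+o(1/L)$. Consequently, locally uniformly in $w>0$,

$$h(wx_*)=\ell+r(\ln w-w)+o(1). \tag{22}$$

Since Eq. (5) has vanishing relative error, for fixed $t>0$ and $A=wx_*$ we obtain

$$P(X>A+t\mid X>A)\sim e^{-\ell t}\left(\frac{e^w}{w}\right)^{rt}. \tag{23}$$

The right side decreases for $w<1$ and increases for $w>1$. The ordering of the exceedance curves therefore reverses at $A\sim x_*$, a location that does not depend on $\Pi$.

***From conspiracy to catastrophe: a Potts transition.*** Take $N\ge2$ independent steady state individuals $X^{(i)}$, with $N$ fixed. Let $\Sigma$ be their sum and $f_i=X^{(i)}/\Sigma$ their shares. The catastrophe measure used in [1] is

$$\mathcal C_N(A)=\frac{P(\max_iX^{(i)}>A)}{P(\Sigma>A)}.$$

For a fixed distribution, a convex $-\ln\bar F$ favors equal sharing of a large sum, whereas a power law puts the excess on one individual [17–19]. Here we obtain the transition between the two.

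First we integrate Eq. (22). Let $J>0$ be fixed and $x_1$ a large constant. For $x_1\le x\le Jx_*$, Eqs. (7) and (16) give $h=r\ln x+r\ln\ln x+O(1)$. Hence

$$|h(wx_*)-\ell|\le2r|\ln w|+C,$$

and dominated convergence applies. The interval $x\le x_1$ and the correction $O(h/x)$ contribute only $O(L^2)=o(x_*)$. Uniformly for $0\le w\le J$,

$$-\ln\bar F(wx_*)=x_*\big[(\ell-r)w+r(w\ln w-w^2/2)+o(1)\big].$$

Put $A=Jx_*$. Summing over any probability vector $f$ gives, uniformly in $f$,

$$-\sum_i\ln\bar F(f_iA)=A\big[\ell-r+r\ln J+r\Phi_J(f)+o(1)\big], \tag{24}$$

where

$$\Phi_J(f)=\sum_{i=1}^Nf_i\ln f_i-\frac J2\sum_{i=1}^Nf_i^2. \tag{25}$$

This is the free energy function of the $N$-state Curie–Weiss–Potts model. The scaled threshold $J$ plays the role of inverse temperature.

To pass to probabilities, note that $P(\Sigma>A)\ge\prod_i\bar F(f_iA)$ for every deterministic $f$.

Conversely, if $\Sigma>A$, each $X^{(i)}$ exceeds the integer part of its share times $A$. There are at most $(A+1)^N$ such integer vectors, and rounding changes Eq. (24) by $O(\ell)+o(A)=o(A)$. For every closed set $E$ of shares, a union bound therefore gives

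$$P(\Sigma>A,\ f\in E)\le\exp\Big\{-A\big[\ell-r+r\ln J+r\min_E\Phi_J+o(1)\big]\Big\}.$$

Finally, $P(\max_iX^{(i)}>A)\sim N\bar F(A)$, which corresponds to $\Phi_J(1,0,\dots,0)=-J/2$.

**It follows that, given $\Sigma>Jx_*$, the shares concentrate on the global minimizers of $\Phi_J$, and**

$$\lim_{\epsilon\downarrow0}\frac{\ln\mathcal C_N(Jx_*)}{rJx_*}=\frac J2+\min_f\Phi_J(f). \tag{26}$$

The probability that the shares lie outside a fixed neighborhood of the minimizers is at most $e^{-cx_*}$.

These minimizers are known. The case $N=2$ is the classical Curie–Weiss model, and $N\ge3$ is treated by Ellis and Wang [20]. Set

$$J_c=2\quad(N=2),\qquad J_c=\frac{2(N-1)}{N-2}\ln(N-1)\quad(N\ge3).$$

For $J<J_c$ the unique minimizer has $f_i=1/N$, so the individuals conspire equally. For $J>J_c$ there are $N$ minimizers. In each, one individual has share $[1+(N-1)m]/N$ and every other has share $(1-m)/N$, where $m$ is the largest solution of

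$$m=\frac{1-e^{-Jm}}{1+(N-1)e^{-Jm}}.$$

For $N=2$, $m$ rises continuously from zero at $J_c$. For $N\ge3$, it jumps from zero to $(N-2)/(N-1)$. An outlier thus appears abruptly in every group of three or more, at a threshold independent of $\Pi$.

***The scaling function of the catastrophe measure.*** At the Potts transition an outlier exists, but $\mathcal C_N$ is still exponentially small. It reaches order one on the larger scale $k^*$.

Let $X_c$ be the steady state at $\epsilon=0$, and put $\phi(t)=\langle e^{tX_c}\rangle$. Equation (17) shows that $\phi$ is finite for every $t$. As $\epsilon\downarrow0$ and $A\to\infty$, at any relative speed,

$$\mathcal C_N(A)-\phi(k^*/A)^{-(N-1)}\to0. \tag{27}$$

It is enough to prove this along sequences with $k^*/A\to t\in[0,\infty]$.

If $t=\infty$, Eq. (16) gives $h\to\infty$ on $[A-1,A]$. Since $P(\Sigma>A)\ge\bar F(A-1)\bar F(1)$, we get $\mathcal C_N\to0$, as required.

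Suppose $t<\infty$. Let $Z$ and $Z^*$ be the sum and the maximum of $N-1$ individuals. Singling out the largest of the $N$ gives the identity

$$\frac{P(\Sigma>A)}{N\bar F(A)}=\langle\mathcal R\rangle,\qquad \mathcal R=\frac{\bar F(\max(A-Z,Z^*))}{\bar F(A)}.$$

Now $\epsilon A\to\infty$, so $k(A)\sim k^*$ and $h\to t$ within any bounded distance of $A$. Use the same noises for every $\epsilon$. Then, almost surely, $\mathcal R\to e^{tZ_c}$, where $Z_c$ is a sum of $N-1$ independent copies of $X_c$.

It remains to prove uniform integrability. We have $\max(A-Z,Z^*)\ge A/N$, and $d\Psi/dx\le2Nk^*/A$ above $A/N$. For any fixed $t_0>t$, eventually

$$\mathcal R\le2\exp\Big[\frac{2Nk^*}{A}\min(Z,A)\Big]\le2\prod_{i<N}\exp\big[2Nt_0\min(X^{(i)},k^*/t_0)\big].$$

Equation (17) shows that $-x^{-1}\ln\bar F(x)\to\infty$ whenever $x\to\infty$ with $x\le k^*/t_0$. Indeed, this quantity is at least $c\ln x$ for $x\le1/\epsilon$, and at least $c\ln L$ in the remaining range.

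Thus $\bar F(x)\le Ce^{-(4Nt_0+1)x}$ for $x\le k^*/t_0$, and $\langle\mathcal R^2\rangle$ stays bounded. Therefore $\langle\mathcal R\rangle\to\phi(t)^{N-1}$, which proves Eq. (27).

## Discussion

*Warning signs and risk.* The signatures of catastrophe appear in a definite order. The table gives each threshold and, from Eq. (17), its rarity to leading order as $\epsilon\downarrow0$.

| Signature | Threshold | $-\ln\bar F$ at the threshold |
|---|---|---|
| Exceedance ordering reverses | $1/(\epsilon L)$ | $r/\epsilon$ |
| An outlier emerges among $N$ individuals | $J_c/(\epsilon L)$ | $rJ_c/\epsilon$ |
| The catastrophe measure is of order one | $rL/\epsilon$ | $(rL\ln L)/\epsilon$ |
| The pure power law is accurate within a constant factor | $rL/\epsilon^2$ | $rL^2/\epsilon$ |

Even the earliest signature occurs at a size reached about once in $e^{[r+o(1)]/\epsilon}$ generations. Near the transition, failure to observe these signatures is therefore weak evidence that a system is on the homeostatic side.

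Equations (17) and (21) also give the cost of crossing the boundary. For $A\to\infty$ with $z=\epsilon A>-1$ fixed,

$$\frac{\ln\lambda_\pm(\epsilon,A)}{\ln\lambda_\pm(0,A)}\to\frac{\ln(1+z)}{z}.$$

This function does not depend on the noise and is analytic at $z=0$. For a system with a finite tolerance $A$, the transition is thus rounded over a width of order $1/A$ in $\epsilon$.

## Concluding remarks

Equation (5) connects the bounded, critical and power law regimes with a single constant. It turns the signatures observed in [1] into limit laws, and it shows that the change from conspiracy to catastrophe is itself a symmetry-breaking transition.

The result has limits. The constant $K$ is determined by the critical distribution, and we have no closed form for it. We have not treated the immediate neighborhood of the upper endpoint when $\epsilon<0$, or noise whose edge violates Eq. (2). We also give no convergence rates. The scaling forms in Part II expand in $1/\ln(1/\epsilon)$ and may converge slowly, so their accuracy at experimental parameter values remains to be tested.
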